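# Slice closures and structural congruence in the π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural congruence determines when two terms of the π-calculus denote the same system. Whether Milner's standard congruence, with the replication law $!P\equiv P\mid{!P}$, is decidable has been open since the 1990s. Algorithms are known for subcalculi and for coarser congruences with additional laws.

We show that the standard congruence is decidable, even if guarded recursive definitions may be unfolded as well. The algorithm adapts the saturation by slice closures that Ciobanu and Zetzsche developed for indexed languages. It rests on a locality property: every valid congruence can be derived from finitely many connected components over a bounded pool of names.

We then refine the analysis to obtain an exponential-time bound, and show that unguarded recursion makes the problem undecidable.

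## 1 Introduction

The π-calculus [16] is a standard model of concurrent processes that create and exchange channel names. Following Milner [14, 15], its semantics is usually given in two layers. A *structural congruence* $\equiv$ identifies terms that describe the same system, and reduction is defined on the congruence classes. The laws of $\equiv$ say that parallel components can be rearranged, that the scope of a restriction $(\nu x)$ can be moved, and that a replication $!P$ can be unfolded into $P\mid{!P}$.

**Deciding structural congruence.** Without the replication law, checking $P\equiv Q$ is equivalent to graph isomorphism [13]. With it, the problem was studied in a series of papers by Engelfriet and Gelsema. They proved decidability for two coarser relations, the *extended* congruence [5, 6] and the *middle* congruence [7], which have additional laws for replication. For the standard congruence, they obtained decidability for the subclass of *replication restricted* processes [8] and for the calculus without restriction [9]. The general case was left open there and in [19]. To our knowledge, it has not been settled since.

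**Counting across scopes.** The difficulty comes from replications inside a restriction. Let $a,b,x$ stand for outputs on the respective channels, and consider
$$T=(\nu x)\bigl(\,!(x\mid x\mid a)\ \mid\ !(x\mid x\mid x\mid b)\,\bigr).\tag{1}$$
Then $T\mid a\mid a\mid a\equiv T\mid b\mid b$: unfold the second replication twice and fold the first one three times. Thus, a scope has an unbounded internal state, and this state is coupled to its surroundings. Such scopes can themselves be nested, and replications can create and remove any number of them.

**Slices.** A set $S\subseteq\mathbb N^k$ is a *slice* [4] if it contains $u+v+w$ whenever it contains $u$, $u+v$ and $u+w$, where $v,w\in\mathbb N^k$. Ciobanu and Zetzsche [3] used slices to decide counting properties of indexed languages. They describe derivations by an operator on sets of vectors in which the unbounded stacks no longer appear. They then alternate this operator with the slice closure, and the ascending chain condition for slices guarantees termination. We apply this idea with the internal states of scopes in the role of the stacks.

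### Contribution

Our main result also covers recursive definitions, with the law that a call is congruent to its unfolding. Definitions are *guarded* if all calls in their bodies occur below a prefix. Milner's congruence is the case without definitions.

**Theorem 1.** *Structural congruence is decidable for the π-calculus with replication and guarded recursive definitions.*

The saturation gives no bound on the running time. A cancellation argument lets us replace slices by cosets in $\mathbb Z^k$, which yields the following.

**Theorem 2.** *The problem in Theorem 1 belongs to* EXPTIME.

At the end of Section 5, we compare this with a hardness claim in [19]. Finally, guardedness cannot be dropped.

**Theorem 3.** *There is a finite set of unguarded recursive definitions for which structural congruence is undecidable.*

### Key ingredients

**Molecules.** As in the chemical abstract machine [1] and Engelfriet's multiset semantics [5, 6], we view a process as a multiset of components. We call a connected component a *molecule*. Unfolding (1) produces infinitely many different molecules, so these multisets are not vectors of a fixed dimension.

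**A fixpoint characterization.** We keep only small molecules over a finite pool of names, and compute a relation between vectors of such molecules. The main rule restricts the current relation to vectors in which a name $x$ occurs in only a bounded part, and then binds $x$. We saturate with slice closures as in [3]. A related saturation of congruences was used for bidirected pushdown VASS [10].

The new step is to show that this loses nothing. If two molecules grow into the same molecule, then they already share a bound name, which can be found in a component with the deepest nesting of replications. We release this name and argue recursively. The recursion has bounded depth, and names can be reused between its branches.

### Organization

Section 2 collects definitions. Section 3 solves the equivalence problem for an abstract form of replication. Section 4 derives Theorem 1 and proves Theorem 3, and Section 5 proves Theorem 2.

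## 2 Basic notions: Slices and processes

**Notation.** We identify finite multisets over a set $G$ with vectors in $\mathbb N^G$ and write them additively. The *semilinear* subsets of $\mathbb N^k$ are, effectively, those definable in Presburger arithmetic [11]. In particular, membership and equality are decidable for them.

**Slices and slice closures.** The smallest slice including $K\subseteq\mathbb N^k$ is its *slice closure* $\mathcal S^\omega(K)$. We use two known results.

**Theorem 4** (Eilenberg and Schützenberger [4, Cor. 12.3]). *Every ascending chain of slices in $\mathbb N^k$ is eventually constant.*

**Theorem 5** ([3, Sect. 3.3], after Grabowski [12]). *For a semilinear $K\subseteq\mathbb N^k$, the set $\mathcal S^\omega(K)$ is semilinear, and a representation of it can be computed from one of $K$.*

A slice containing $0$ is closed under addition. Moreover, every monoid congruence $\sim$ on $\mathbb N^k$ is a slice in $\mathbb N^k\times\mathbb N^k$. Indeed, if $u\sim u'$, $u+v\sim u'+v'$ and $u+w\sim u'+w'$, then
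$$u+v+w\sim u'+v'+w\sim u+v'+w\sim u'+v'+w'.$$

**Processes.** Fix an infinite set of *names*. A *prefix* $\pi$ is an input $x(\tilde y)$, an output $\bar x\langle\tilde y\rangle$, or $\tau$. *Processes* are given by
$$P::=0\ \ \big|\ \ \pi_1.P_1+\dots+\pi_k.P_k\ \ \big|\ \ (P\mid P)\ \ \big|\ \ (\nu x)P\ \ \big|\ \ {!P}\ \ \big|\ \ F\langle\tilde y\rangle ,$$
where $k\ge1$. Inputs and restrictions bind names, and $\mathrm{fn}(P)$ is the set of free names. We identify terms that differ only in the choice of bound names or the order of summands. Each of the finitely many identifiers $F$ has one definition $F(\tilde x):=P_F$, where the distinct parameters $\tilde x$ include $\mathrm{fn}(P_F)$.

*Structural congruence* is the least equivalence $\equiv$ that is compatible with all constructors and satisfies
$$P\mid0\equiv P,\qquad P\mid Q\equiv Q\mid P,\qquad (P\mid Q)\mid R\equiv P\mid(Q\mid R),$$
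$$(\nu x)0\equiv0,\qquad(\nu x)(\nu y)P\equiv(\nu y)(\nu x)P,$$
$$(\nu x)(P\mid Q)\equiv P\mid(\nu x)Q\quad\text{if }x\notin\mathrm{fn}(P),$$
$$!P\equiv P\mid{!P},\qquad F\langle\tilde y\rangle\equiv P_F\{\tilde y/\tilde x\}.$$

We may assume that every parameter of $F$ is free in $P_F$. If one is not, then calls that differ only in the corresponding argument are congruent. Erasing this argument everywhere preserves and reflects $\equiv$, since each use of a law lifts back after filling the erased positions suitably. We repeat this as long as necessary. Under this assumption, congruent processes have the same free names.

A *renaming* is a permutation of the names that moves only finitely many of them.

## 3 Equivalence in replication systems

We first treat sums and replications as indivisible atoms. Their inner structure is handled in Section 4.

### 3.1 Replication systems

Consider a set of *atoms* on which renamings act. Each atom $A$ has a finite set $\mathrm{fn}(A)$ of names and a *rank* $\mathrm{rk}(A)\in\mathbb N$. For each renaming $\rho$, we require $\mathrm{fn}(\rho A)=\rho(\mathrm{fn}(A))$ and $\mathrm{rk}(\rho A)=\mathrm{rk}(A)$, and also $\rho A=A$ if $\rho$ fixes $\mathrm{fn}(A)$ pointwise.

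**Configurations.** A *configuration* is an expression $(\nu Z)M$, where $M$ is a finite multiset of atoms and $Z$ is a finite set of *bound* names. The other names in $M$ are *free*. Bound names may be renamed, and those that do not occur in $M$ are dropped. The sum $\alpha+\beta$ is obtained by renaming bound names apart and taking unions. The configuration $(\nu x)\alpha$ is obtained by binding the free occurrences of $x$.

Two atom occurrences are *adjacent* if they share a bound name. A *molecule* is a non-empty connected configuration, and its rank is the largest rank of its atoms. Every configuration is a sum of molecules in a unique way, so we regard it as a multiset of molecules. A molecule without bound names is a single atom. In any other molecule, every atom contains a bound name.

An *opening* of a molecule $m$ at $x$ is a configuration $\gamma$ with $x\in\mathrm{fn}(\gamma)$ and $(\nu x)\gamma=m$. Since $m$ is connected, $x$ is then free in every molecule of $\gamma$.

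**Rules.** A *rule* $A\triangleright\beta$ consists of an atom $A$ and a configuration $\beta$, its *body*. We require that $\mathrm{fn}(\beta)\subseteq\mathrm{fn}(A)$ and that all atoms of $\beta$ have rank below $\mathrm{rk}(A)$. A *replication system* consists of a set of atoms and a set of rules closed under renaming. Its *steps* are
$$(\nu Z)M\to(\nu Z)(M+\beta)\qquad\text{for }A\in M\text{ and }A\triangleright\beta .$$
Let $\sim$ be the equivalence generated by $\to$. It preserves free names and is compatible with sums, restrictions and renamings.

**Lemma 6.** *We have $\alpha\sim\alpha'$ if and only if $\alpha\to^*\eta$ and $\alpha'\to^*\eta$ for some $\eta$.*

*Proof.* Since rules are closed under renaming, two steps from one configuration can be applied to the same representative $(\nu Z)M$. Let their bodies be $\beta$ and $\beta'$. No atom is removed, so both results have a step to $(\nu Z)(M+\beta+\beta')$. Hence $\to$ has the diamond property and is Church–Rosser. ∎

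A system is *effective* if its atoms and rules are the renamings of those in given finite lists, $\mathrm{fn}$ and $\mathrm{rk}$ are computable, and equality of atoms is decidable. Equality of configurations is then decidable by trying all bijections between bound names.

**Theorem 7.** *Given an effective replication system and configurations $\alpha_0,\alpha_0'$, it is decidable whether $\alpha_0\sim\alpha_0'$.*

### 3.2 Equivalence as a fixpoint

Fix an instance. Let $s\ge1$ bound the number of atom occurrences in $\alpha_0$, in $\alpha_0'$ and in each body. A molecule is *small* if it has at most $s$ atom occurrences. It then has at most $b=s\cdot\max_A|\mathrm{fn}(A)|$ bound names. Its *weight* is
$$w(m)=b\cdot\mathrm{rk}(m)+(\text{number of bound names of }m).$$
All weights are at most $W=b\,(1+\max_A\mathrm{rk}(A))$. The molecules in an opening of $m$ are small and have weight less than $w(m)$.

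Let the *pool* $X$ consist of $\mathrm{fn}(\alpha_0+\alpha_0')$ and $W$ further names. Let $G$ be the set of small molecules whose free names belong to $X$. This set is finite and computable, and $\alpha_0,\alpha_0'\in\mathbb N^G$.

**The operator $\mathcal D$.** For $K\subseteq\mathbb N^G\times\mathbb N^G$, let $\mathcal D(K)$ consist of $K$ and the following pairs:

- **($\mathcal D$-1)** $(u,u'')$, whenever $(u,u')\in K$ and $(u',u'')\in K$.
- **($\mathcal D$-2)** $(m+u,\,m'+u')$, whenever $(\gamma+u,\,\gamma'+u')\in K$. Here, $\gamma,\gamma'$ are openings of $m,m'\in G$ at the same name $x\in X$, and $x$ is not free in $u,u'\in\mathbb N^G$.

The initial set $\mathcal I$ consists of all pairs $(u,u)$, together with $(A,A+\beta)$ and $(A+\beta,A)$ for the finitely many rules $A\triangleright\beta$ with $\mathrm{fn}(A)\subseteq X$. Let $\Theta$ be the least slice that includes $\mathcal I$ and satisfies $\mathcal D(\Theta)\subseteq\Theta$. It is reflexive, transitive and closed under addition.

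**Example 8.** The process (1) corresponds to $m=(\nu x)(A+B)$ with the rules $A\triangleright 2x+a$ and $B\triangleright3x+b$. Addition and transitivity place $(A+B+3a,\ A+B+2b)$ in $\Theta$. Then ($\mathcal D$-2) yields $(m+3a,\ m+2b)$. The intermediate molecule with six copies of $x$ is never needed as a coordinate.

**Proposition 9.** *We have $\alpha_0\sim\alpha_0'$ if and only if $(\alpha_0,\alpha_0')\in\Theta$.*

We first deduce the algorithm and then prove the proposition.

*Proof of Theorem 7.* Compute
$$K^{(0)}=\mathcal I,\qquad K^{(i+1)}=\mathcal S^\omega(\mathcal D(K^{(i)})).$$
There are only finitely many choices of $x,\gamma,\gamma'$ in ($\mathcal D$-2), and the condition on $u,u'$ says that certain coordinates vanish. Hence $\mathcal D$ effectively preserves Presburger definability. By Theorem 5, every $K^{(i)}$ is effectively semilinear.

By Theorem 4, we reach an $i$ with $K^{(i+1)}=K^{(i)}$, and we can detect this. Then $K^{(i)}$ is a slice that includes $\mathcal I$ and is closed under $\mathcal D$. All $K^{(j)}$ are included in $\Theta$ by induction, so $K^{(i)}=\Theta$. By Proposition 9, it remains to test membership of $(\alpha_0,\alpha_0')$. ∎

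### 3.3 Small molecules suffice

**Growth and emission.** Every step takes place in one molecule $m=(\nu Z)M$. Split its body as $\beta_1+\beta_2$, where $\beta_1$ consists of the molecules that have a free name in $Z$. The result is $m_1+\beta_2$, where $m_1=(\nu Z)(M+\beta_1)$ is a molecule. We say that $m$ *grows* into $m_1$ and *emits* the molecules of $\beta_2$.

Write $m\rightsquigarrow(h,f)$ if $m$ grows into $h$ in zero or more such steps and $f$ is the sum of everything emitted. The following facts are immediate.

- The molecules $h$ and $m$ have the same rank and the same free names.
- Every molecule of $f$ is small, has rank below $\mathrm{rk}(m)$, and has its free names in $\mathrm{fn}(m)$.
- If $m$ has a bound name, so does $h$. Otherwise $h=m$, and $f$ is a sum of bodies of rules for the atom $m$.

From now on, $\alpha$ and $\alpha'$ denote sums of small molecules. Let $\mathrm{Desc}(\alpha)$ be the least set that contains the molecules of $\alpha$ and, with each $m$, contains the molecules of $f$ whenever $m\rightsquigarrow(h,f)$. Its members are small and have their free names in $\mathrm{fn}(\alpha)$. Since emission lowers the rank, their weights do not exceed the largest weight in $\alpha$.

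Let $\eta=h_1+\dots+h_k$ be a sum of arbitrary molecules, and let $e$ be a configuration. We write $\alpha\vdash(\eta,e)$ if there are growths $m_i\rightsquigarrow(h_i,f_i)$ with
$$\alpha+f_1+\dots+f_k=m_1+\dots+m_k+e.\tag{2}$$
Thus, each molecule that is initially present or emitted either grows into a molecule of $\eta$ or is left over in $e$.

**Lemma 10.** *Suppose $\alpha\vdash(\eta,e)$ and $\eta\to\eta'+g$, where $g$ consists of some of the molecules emitted by this step. Then $\alpha\vdash(\eta',e+g)$. In particular, $\alpha\to^*\eta$ implies $\alpha\vdash(\eta,0)$.*

*Proof.* The step lets some $h_i$ grow into $h_i'$ and emits some $f\ge g$. Replace the $i$-th growth by $m_i\rightsquigarrow(h_i',f_i+f)$. For each occurrence of a molecule $n$ in $f-g$, add the growth $n\rightsquigarrow(n,0)$. Then (2) holds with $e+g$ in place of $e$. The last claim follows by starting from $\alpha\vdash(\alpha,0)$ and always taking $g=0$. ∎

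The next lemma shows that the growths in (2) can be carried out one after another.

**Lemma 11.** *Suppose (2) holds and $\mathrm{rk}(h_1)\ge\dots\ge\mathrm{rk}(h_k)$, where $k\geq1$. Then there are configurations $a_1,\dots,a_k$ with*
$$\alpha=m_1+a_1,\qquad f_j+a_j=m_{j+1}+a_{j+1}\quad(j<k),\qquad f_k+a_k=e.$$
*All molecules in these equations belong to $\mathrm{Desc}(\alpha)$.*

*Proof.* The integer vectors $a_j=\alpha+\sum_{i<j}f_i-\sum_{i\le j}m_i$ satisfy the equations. We check that $a_j(n)\ge0$ for each molecule $n$. If $\mathrm{rk}(n)<\mathrm{rk}(m_j)$, then $n$ is none of $m_1,\dots,m_j$, so nothing is subtracted. Otherwise, $n$ occurs in no $f_i$ with $i\ge j$, and (2) gives $a_j(n)\ge e(n)\ge0$. The last claim follows from the equations by induction on $j$. ∎

We now show that two growths with the same result can be opened at a common name.

**Lemma 12.** *Let $m\rightsquigarrow(h,f)$ and $m'\rightsquigarrow(h,f')$, where $m,m'$ are small and $m$ has a bound name. For every $x\notin\mathrm{fn}(m)$, there are openings $\gamma,\gamma',\eta$ of $m,m',h$ at $x$ with $\gamma\vdash(\eta,f)$ and $\gamma'\vdash(\eta,f')$.*

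*Proof.* Write $h=(\nu Z)M$ and pick an atom $A$ of maximal rank in $M$. It contains a bound name, which we may take to be $x$.

Since rules are closed under renaming, the growth from $m$ can be written as a sequence of molecules $(\nu Z_t)M_t$, where
$$M_0\le M_1\le\dots\le M_p=M$$
and $Z_t$ consists of the names of $Z$ occurring in $M_t$. Every added atom has rank below $\mathrm{rk}(h)$. Therefore $A$ occurs in $M_0$, and $x\in Z_0$.

Put $\eta_t=(\nu(Z_t\setminus\{x\}))M_t$. Then $\gamma=\eta_0$ is an opening of $m$, and $\eta=\eta_p$ is an opening of $h$. Let $g_t$ be the emission of the step from $M_t$ to $M_{t+1}$. No name of $Z_t$ is free in $g_t$. Hence the same rule gives a step $\eta_t\to\eta_{t+1}+g_t$ that emits at least $g_t$. Starting from $\gamma\vdash(\gamma,0)$, Lemma 10 yields $\gamma\vdash(\eta,f)$.

The choice of $A$, $x$ and $\eta$ depended only on $h$. So the same argument applies to $m'$, with the same $\eta$. ∎

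**Lemma 13.** *Let $\ell\in\mathbb N$ and $\alpha,\alpha',u,u'\in\mathbb N^G$. Suppose that*

1. *$\alpha\vdash(\eta,e)$ and $\alpha'\vdash(\eta,e')$,*
2. *$(e+u,\ e'+u')\in\Theta$,*
3. *all molecules of $\alpha$ have weight at most $\ell$, and*
4. *at least $\ell$ names of $X$ are not free in $\alpha+\alpha'+u+u'$.*

*Then $(\alpha+u,\ \alpha'+u')\in\Theta$.*

*Proof.* We use induction on $\ell$. If $\eta=0$, then $\alpha=e$ and $\alpha'=e'$, and we are done. Otherwise, list the molecules $h_j$ of $\eta$ by non-increasing rank. Apply Lemma 11 to both sides, obtaining $m_j,f_j,a_j$ and $m_j',f_j',a_j'$. Put $v_j=a_j+u$ and $v_j'=a_j'+u'$. We show for each $j$ that
$$(f_j+v_j,\ f_j'+v_j')\in\Theta\quad\Longrightarrow\quad(m_j+v_j,\ m_j'+v_j')\in\Theta.\tag{3}$$
Applied for $j=k,\dots,1$, this leads from assumption 2 to the conclusion.

Suppose first that $m_j$ has no bound name. Then $m_j=h_j=m_j'$ is an atom $A$, and $f_j,f_j'$ are sums of bodies of rules for $A$. Consecutive vectors in
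$$A+v_j,\qquad A+f_j+v_j,\qquad A+f_j'+v_j',\qquad A+v_j'$$
are related by $\Theta$. Transitivity gives (3).

Now suppose that $m_j$ has a bound name. Since $m_j\in\mathrm{Desc}(\alpha)$, we have $1\le w(m_j)\le\ell$. So there is an $x\in X$ that is not free in $\alpha+\alpha'+u+u'$. It is not free in $m_j$, $v_j$ or $v_j'$ either. Lemma 12 gives openings $\gamma,\gamma'\in\mathbb N^G$ of $m_j,m_j'$ at $x$ with
$$\gamma\vdash(\zeta,f_j)\quad\text{and}\quad\gamma'\vdash(\zeta,f_j')$$
for some $\zeta$. The molecules of $\gamma$ have weight at most $\ell-1$. Moreover, at least $\ell-1$ names of $X$ are not free in $\gamma+\gamma'+v_j+v_j'$. The induction hypothesis, applied to the premise of (3), gives $(\gamma+v_j,\ \gamma'+v_j')\in\Theta$. Now ($\mathcal D$-2) gives the conclusion of (3). ∎

*Proof of Proposition 9.* The restriction of $\sim$ to $\mathbb N^G$ is a monoid congruence and hence a slice. It includes $\mathcal I$ and is transitive. It is also closed under ($\mathcal D$-2), because $(\nu x)(\gamma+u)=m+u$ when $x\notin\mathrm{fn}(u)$. Thus it includes $\Theta$.

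Conversely, let $\alpha_0\sim\alpha_0'$. By Lemmas 6 and 10, there is an $\eta$ with $\alpha_0\vdash(\eta,0)$ and $\alpha_0'\vdash(\eta,0)$. Apply Lemma 13 with $u=u'=0$ and $\ell=W$. ∎

## 4 Structural congruence of processes

We now account for laws applied below prefixes and replications. The argument follows the pattern of congruence closure for ground terms [17].

Fix guarded definitions and processes $P_0,Q_0$. Let $\mathrm{Sub}$ be the least set that contains $P_0$, $Q_0$, all calls and their unfoldings, and is closed under subterms and renamings. Up to renaming, it is finite and computable. A *prime* is a sum or a replication in $\mathrm{Sub}$.

Define the rank of a process as follows. The process $0$ and all sums have rank $0$, and
$$\mathrm{rk}(P\mid Q)=\max(\mathrm{rk}(P),\mathrm{rk}(Q)),\qquad\mathrm{rk}((\nu x)P)=\mathrm{rk}(P),$$
$$\mathrm{rk}(!P)=\mathrm{rk}(P)+1,\qquad\mathrm{rk}(F\langle\tilde y\rangle)=\mathrm{rk}(P_F).$$
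This is well defined by guardedness, and all laws of $\equiv$ preserve it.

**Identifications.** An *identification* is an equivalence on primes that is closed under renaming and included in $\equiv$. It only relates primes with the same free names and rank. Up to renaming, there are finitely many pairs of primes. So there are finitely many identifications, and each has a finite description.

An identification determines an effective replication system whose atoms are the classes $[A]$ of primes. For $P\in\mathrm{Sub}$, define a configuration $c(P)$ by $c(0)=0$, $c(A)=[A]$ for primes $A$, and
$$c(P\mid Q)=c(P)+c(Q),\qquad c((\nu x)P)=(\nu x)c(P),\qquad c(F\langle\tilde y\rangle)=c(P_F\{\tilde y/\tilde x\}).$$
This recursion terminates by guardedness. The configuration $c(P)$ has the same free names as $P$, and its atoms have rank at most $\mathrm{rk}(P)$. We may therefore take the rules $[!P]\triangleright c(P)$ for $!P\in\mathrm{Sub}$.

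Write $P\approx Q$ if $c(P)\sim c(Q)$. This is decidable by Theorem 7.

**Lemma 14.** *If $P\approx Q$, then $P\equiv Q$.*

*Proof.* Read $(\nu Z)([A_1]+\dots+[A_k])$ as the process $(\nu Z)(A_1\mid\dots\mid A_k)$. Up to $\equiv$, this reading is well defined and commutes with sums of configurations and with restrictions. Here we use that identified primes are congruent, and that $(\nu x)R\equiv R$ is derivable for $x\notin\mathrm{fn}(R)$. By induction, the reading of $c(P)$ is congruent to $P$. Each step is read as an application of the replication law. ∎

Two primes *match* in either of the following cases:

- They are $!P$ and $!Q$ with $P\approx Q$.
- They can be written as $\sum_i\pi_i.P_i$ and $\sum_i\pi_i.Q_i$ with $P_i\approx Q_i$ for all $i$.

Matching is decidable and closed under renaming. By Lemma 14, matching primes are congruent. An identification is *closed* if it relates all matching primes.

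**Lemma 15.** *For a closed identification and $P,Q\in\mathrm{Sub}$, if $P\equiv Q$, then $P\approx Q$.*

*Proof.* Write $\bar c(P)$ for the $\sim$-class of $c(P)$. We assign to every process $P$, whether in $\mathrm{Sub}$ or not, a value $V(P)$. It is either a $\sim$-class or a new symbol $\bot$.

- If $P$ is $0$ or a call, then $V(P)=\bar c(P)$.
- We set $V(P\mid Q)=V(P)+V(Q)$ and $V((\nu x)P)=(\nu x)V(P)$. The result is $\bot$ if an argument is $\bot$.
- If there is a prime $!P'$ with $V(P)=\bar c(P')$, then $V(!P)=\bar c(!P')$. Otherwise $V(!P)=\bot$.
- If there is a prime $A=\sum_i\pi_i.P_i'$ with $V(P_i)=\bar c(P_i')$ for all $i$, then $V(\sum_i\pi_i.P_i)=\bar c(A)$. Otherwise the value is $\bot$.

Since the identification is closed, the last two clauses do not depend on the chosen prime. By induction, $V$ commutes with renamings, and $V(P)$ has the same free names as $P$ unless it is $\bot$. It follows that $V$ does not depend on the choice of bound names. Another induction gives $V(P)=\bar c(P)$ for $P\in\mathrm{Sub}$.

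Equality of values is compatible with all constructors, so it remains to check the laws. The laws for parallel composition and restriction hold for configurations, and one side has value $\bot$ exactly when the other does. A call and its unfolding both belong to $\mathrm{Sub}$ and have the same configuration.

For replication, if $V(!P)=\bot$, then also $V(P\mid{!P})=\bot$. Otherwise, take $P'$ as in the definition of $V(!P)$. The rule $[!P']\triangleright c(P')$ gives
$$V(P\mid{!P})=\bar c(P')+\bar c(!P')=\bar c(!P')=V(!P).$$
Thus $P\equiv Q$ implies $V(P)=V(Q)$, which for $P,Q\in\mathrm{Sub}$ means $P\approx Q$. ∎

*Proof of Theorem 1.* Start with equality as the identification. Repeatedly add all matching pairs and take the generated equivalence. This is effective, since each class lies in the finite set of primes with a given set of free names. Each round produces an identification, so we reach a closed one after finitely many rounds. By Lemmas 14 and 15, we then have $P_0\equiv Q_0$ if and only if $P_0\approx Q_0$. ∎

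**Unguarded recursion.** Without guardedness, an unfolding can insert material into the middle of a chain of names. This is enough to simulate the insertion of relators in a group presentation.

*Proof of Theorem 3.* Let $\Gamma$ be a finitely presented group with undecidable word problem [2, 18]. Present it as a monoid, with generators $a_1,\dots,a_k$ and relations $r_1=1,\dots,r_n=1$, where each $r_i$ is non-empty.

Take binary identifiers $F_1,\dots,F_n$. For a non-empty word $w$ over the generators and identifiers, define a process $w\langle x,y\rangle$ as follows. For $F_i$, it is the call. For $a_j$, it is the sum of $j$ copies of $\bar x\langle y\rangle.0$. For longer words, put
$$(ww')\langle x,y\rangle=(\nu z)\bigl(w\langle x,z\rangle\mid w'\langle z,y\rangle\bigr)$$
with $z$ fresh. Up to $\equiv$, the bracketing is irrelevant.

Let $E=F_1\cdots F_n$. For a word $u=b_1\cdots b_l$ over the generators, let $\hat u=Eb_1E\cdots b_lE$. Write $\hat r_i=F_1\cdots F_{i-1}\,w_i\,F_{i+1}\cdots F_n$ and define $F_i(x,y):=w_i\langle x,y\rangle$. We claim that, for distinct names $x,y$,
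$$\hat u\langle x,y\rangle\equiv\hat v\langle x,y\rangle\iff u=v\text{ in }\Gamma .$$

Unfolding $F_i$ turns a block $E$ into $\hat r_i$, and so inserts $r_i$ into the encoded word. This proves "$\Leftarrow$".

For "$\Rightarrow$", interpret processes as formulas over $\Gamma$, with names as variables. Parallel composition is conjunction, restriction is existential quantification, and $!P$ means the same as $P$. A call $F_i\langle x,y\rangle$ means $y=x$. A sum of $j\le k$ summands that all have the prefix $\bar x\langle y\rangle$ means $y=xa_j$. All other sums, and $0$, mean *true*. Every law preserves the meaning; for the unfolding law, this is because $r_i=1$. Since $\hat u\langle x,y\rangle$ means $y=xu$, the claim follows. ∎

## 5 From slices to cosets

We return to replication systems and prove Theorem 2. Linear equations were already used for the subcalculi in [8, 9]. Here, we solve such equations once for each opening, recursively in the weight.

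For small molecules $m,m'$, define
$$R(m,m')=\{(f,f')\mid m\rightsquigarrow(h,f)\text{ and }m'\rightsquigarrow(h,f')\text{ for some }h\},$$
$$\Delta(m,m')=\{f-f'\mid(f,f')\in R(m,m')\}.$$
Call $m$ and $m'$ *compatible* if $R(m,m')\neq\emptyset$. Compatible molecules have the same free names.

**Lemma 16.** *We have $R(m,m')+R(m',m'')\subseteq R(m,m'')$.*

*Proof.* Let $h$ witness $(f,f')\in R(m,m')$, and let $h'$ witness $(g,g')\in R(m',m'')$. Then $m'\rightsquigarrow(h,f')$ and $m'\rightsquigarrow(h',g)$. Steps remove no atoms, so we can perform both growths of $m'$, with disjoint new names. This gives a molecule $h''$ with $h\rightsquigarrow(h'',g)$ and $h'\rightsquigarrow(h'',f')$. It witnesses $(f+g,\ f'+g')\in R(m,m'')$. ∎

Consequently, compatibility is an equivalence. Moreover, $\Delta(m,m')$ is closed under $(\delta_1,\delta_2,\delta_3)\mapsto\delta_1-\delta_2+\delta_3$, which is the slice operation without sign conditions. So it is empty or a coset of a group of integer vectors.

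**Plans.** Declare some small molecules to be *inner*: either all of them, or those in which a fixed name $x$ is free. A *link* is a tuple $(n,n',f,f')$, where $n,n'$ are inner and $(f,f')\in R(n,n')$. Links $(n,n,0,0)$ are *trivial*.

Let $\alpha,\alpha'$ be sums of inner molecules. A *plan* for $(\alpha,\alpha')$ is a finite list of links $(n_i,n_i',f_i,f_i')$ such that
$$e=\alpha+\sum_i(f_i-n_i)\qquad\text{and}\qquad e'=\alpha'+\sum_i(f_i'-n_i')$$
vanish on all inner molecules. These vectors are then non-negative. The *value* of the plan is $e-e'$.

**Lemma 17.**

1. *If all small molecules are inner, then $\alpha\sim\alpha'$ if and only if $(\alpha,\alpha')$ has a plan.*
2. *Let $m,m'$ be small molecules with bound names, and define the inner molecules by a name $x\notin\mathrm{fn}(m+m')$. Then $\Delta(m,m')$ is the set of values of plans for pairs $(\gamma,\gamma')$ of openings of $m,m'$ at $x$.*

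*Proof.* A plan amounts to witnesses for $\alpha\vdash(\eta,e)$ and $\alpha'\vdash(\eta,e')$ with a common $\eta$, where all growths start from inner molecules and no inner molecule is left over. By Lemma 11, such witnesses can be executed, giving $\alpha\to^*\eta+e$ and $\alpha'\to^*\eta+e'$. Claim 1 now follows from Lemmas 6 and 10.

For claim 2, Lemma 12 turns each $(f,f')\in R(m,m')$ into a plan of value $f-f'$. Indeed, $x$ is free in every molecule of an opening and in no molecule of $f+f'$.

Conversely, execute a plan for $(\gamma,\gamma')$ under the binder $(\nu x)$. Every step takes place in a molecule containing $x$, and the binder joins all these molecules into one. Hence $m\rightsquigarrow((\nu x)\eta,e)$ and $m'\rightsquigarrow((\nu x)\eta,e')$. ∎

**Lemma 18.** *Let $\Lambda$ be the group generated by the vectors $\delta-n+n'$, where $n\in\mathrm{Desc}(\alpha)$ and $n'\in\mathrm{Desc}(\alpha')$ are inner and $\delta\in\Delta(n,n')$. The values of plans for $(\alpha,\alpha')$ are exactly the vectors in $\alpha-\alpha'+\Lambda$ that vanish on all inner molecules.*

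*Proof.* In a plan, Lemma 11 gives $n_i\in\mathrm{Desc}(\alpha)$ and $n_i'\in\mathrm{Desc}(\alpha')$. So its value has the stated form.

Conversely, let $v$ be such a vector. Exchanging the two sides of a link negates the vector $f-f'-n+n'$. Hence there are links with
$$v=\alpha-\alpha'+\sum_i(f_i-f_i'-n_i+n_i'),$$
where every $n_i$ and $n_i'$ is compatible with a member of $\mathrm{Desc}(\alpha)$. Put $z=\sum_i(n_i+n_i')$. The vectors
$$\alpha+z+\sum_i(f_i-n_i)\qquad\text{and}\qquad\alpha'+z+\sum_i(f_i'-n_i')$$
are non-negative and agree on inner molecules. Adding trivial links therefore gives a plan of value $v$ for $(\alpha+z,\alpha'+z)$. We show that any molecule $n$ can be removed from $z$ without changing the value. Repeating this proves the lemma.

We use the following *padding* operation. Suppose that adding the same $g$ to both emissions of a link gives a link again. Do so, and add a trivial link for each occurrence of an inner molecule in $g$. The result is a plan of the same value.

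First, we arrange that at least two links have a left molecule compatible with $n$. Choose $k_0,\dots,k_t$ such that $k_0$ occurs in $\alpha$, each $k_{q+1}$ is emitted in some growth of $k_q$, and $k_t$ is compatible with $n$. All these molecules are inner, since emission introduces no free names.

- If $t=0$, then $\alpha+z\ge k_0+n$, so two such links exist already.
- If $t>0$, take a link with left molecule $k_0$ and a growth of $k_0$ whose emission $g$ contains $k_1$. Since $(g,g)\in R(k_0,k_0)$, Lemma 16 allows padding with $g$. This creates a new link for $k_1$. Continuing in this way creates a new link for $k_t$.

Now choose links $i$ and $j$ with $n_i=n$ and $n_j'=n$. They exist because $n$ occurs in $z$.

If $i\ne j$, replace the two links by $(n_j,\ n_i',\ f_j+f_i,\ f_j'+f_i')$. This is a link by Lemma 16.

If $i=j$, choose a link $l\ne i$ whose molecules are compatible with $n$, and choose $(g,g')\in R(n_l',n)$. Apply Lemma 16 to link $l$, the pair $(g,g')$, link $i$ and the pair $(g',g)$, in this order. It shows that
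$$(n_l,\ \ n_l',\ \ f_l+f_i+g+g',\ \ f_l'+f_i'+g+g')$$
is a link. Replace links $l$ and $i$ by it, and add trivial links for the inner molecules of $g+g'$.

In both cases, we obtain a plan of value $v$ for $(\alpha+z-n,\ \alpha'+z-n)$. ∎

*Proof of Theorem 2.* Here, "exponential" means $2^{p}$ for a polynomial $p$ in the input size. In the systems of Section 4, the ranks, the numbers of free names of atoms, and $s$, $b$, $W$ are polynomially bounded. Up to renaming, there are exponentially many rules, pairs of primes and pairs of small molecules. The algorithm of Section 4 thus makes exponentially many tests of $\sim$, and it suffices to perform each in exponential time.

The sets $\mathrm{Desc}(\alpha)$ can be computed within this time. If a growth of $m$ emits a molecule, retain only the emitting step, the step that created the atom used there, and so on backwards. This is again a growth that emits the molecule. Ranks decrease along it, so it has at most $\mathrm{rk}(m)$ steps, and we can enumerate all such growths.

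We compute the sets $\Delta(m,m')$, up to renaming, in order of increasing $w(m)$. If one of $m,m'$ has no bound name, then the set is empty unless $m=m'$. In that case, it is the group generated by the bodies of the rules for the atom $m$.

If both have bound names, we use Lemmas 17 and 18. For each pair of openings, they refer only to sets $\Delta(n,n')$ with $w(n)<w(m)$, and they require solving one system of linear equations over $\mathbb Z$. The union of the resulting sets is empty or a coset. In the latter case, it is the coset generated by these sets.

Represent a coset $C$ by the Hermite normal form of the lattice generated by $\{1\}\times C$. Integer linear systems and Hermite normal forms can be computed in polynomial time. If the matrices have at most $d$ rows and columns and entries of at most $\lambda$ bits, then the usual determinant bounds give entries of $d^{O(1)}\lambda$ bits in the resulting normal form [20, Ch. 5]. Here $d$ is exponential and there are only $W+1$ levels, so all bit lengths remain exponential.

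Finally, Lemmas 17 and 18, with all small molecules inner, reduce $\alpha_0\sim\alpha_0'$ to one more linear system. ∎

**Remark on lower bounds.** Schmidt-Schauß, Rau and Sabel [19] report that replication can lead to an EXPSPACE-hard congruence problem. For the congruence defined here, such a bound would contradict Theorem 2 unless EXPTIME = EXPSPACE. We have not re-examined their reduction. We note, however, that the natural reduction from the word problem for commutative semigroups is unsound. If the equation $a+c=b+c$ is encoded by $U={!(a\mid c\mid d)}\mid{!(b\mid c\mid d)}$, then
$$U\mid a\ \equiv\ U\mid a\mid b\mid c\mid d\ \equiv\ U\mid b,$$
although $a=b$ does not follow from the equation. This is an instance of the cancellation in Lemma 18. Theorems 1 and 3 do not depend on the present section.

## 6 Conclusion

Saturation with slice closures decides Milner's structural congruence, also in the presence of guarded recursion. Two questions remain.

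The first is the exact complexity, which lies between graph isomorphism [13] and EXPTIME. Our algorithm enumerates all small molecules, and we do not know whether this can be avoided.

The second concerns definitions in which calls occur below a replication but not below a prefix. Theorem 3 does not cover them. Our proof of Theorem 1 does not apply either, because an atom can then produce atoms of its own kind, and the rank argument in Lemma 12 fails.
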